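\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On monotone interpolation of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite set of points in the plane is $k$-interpolable if it lies on the graph of a function whose $k$th derivative does not change sign.

We prove that for all $k$ and $n$, every sufficiently large set with distinct $x$-coordinates has a $k$-interpolable subset of $n$ points. This answers a question of Eli\'a\v{s} and Matou\v{s}ek, which Cibulka, Matou\v{s}ek and Pat\'ak solved for $k=3$ and left open for $k\ge4$. The proof uses shift graphs. It applies to every monic linear differential operator of order $k$ with continuous coefficients, and the bound does not depend on the operator.

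For the $k$th derivative itself, with $k\ge3$ fixed, we show that the number of points needed lies between $2^{2^{\Omega(n)}}$ and $2^{2^{n^{O(1)}}}$.
\end{abstract}

\section{Introduction}

An \emph{operator of order $k$} on an open interval $I\subseteq\R$ is a map
\[
Lf=f^{(k)}+a_{k-1}f^{(k-1)}+\dots+a_1f'+a_0f,
\]
where $a_0,\dots,a_{k-1}$ are continuous real functions on $I$. By a \emph{point set} we mean a finite subset of $I\times\R$ with distinct $x$-coordinates. A function \emph{keeps its sign} if it is everywhere nonnegative or everywhere nonpositive. A point set is \emph{$L$-interpolable} if it lies on the graph of a function $f\in C^k(I)$ such that $Lf$ keeps its sign. Let $N_L(n)$ be the least $N$ such that every set of $N$ points has an $L$-interpolable subset of $n$ points. In the basic case, where $I=\R$ and $Lf=f^{(k)}$, we say \emph{$k$-interpolable} and write $N_k(n)$.

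Is $N_k(n)$ always finite? If so, how fast does it grow? Does the answer change for other operators?

For points in general position, the cases $k=1$ and $k=2$ are the theorems of Erd\H{o}s and Szekeres~\cite{ES} on monotone subsequences and on cups and caps. Eli\'a\v{s} and Matou\v{s}ek~\cite{EM} extended these theorems using a local condition. They called a set \emph{$k$th-order monotone} if the $k$th divided differences of its $(k+1)$-tuples are all nonnegative or all nonpositive. Large subsets of this kind exist by Ramsey's theorem. For $k=3$, they showed that the corresponding Ramsey function is doubly exponential.

By the mean value theorem for divided differences, every $k$-interpolable set is $k$th-order monotone. Eli\'a\v{s} and Matou\v{s}ek first conjectured the converse for sets in general position, but Rote found a counterexample with $k=3$ and six points; see~\cite{EM}. They then asked whether a Ramsey-type theorem holds for interpolable sets, and how large its Ramsey function is~\cite[Section~1, Open problems]{EM}.

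Cibulka, Matou\v{s}ek and Pat\'ak~\cite{CMP} studied this question for a slightly larger class of functions, those whose $(k-2)$nd derivative is convex or concave. They showed that the interpolation problem is not local. For every even $n\ge4$, they constructed an $n$-point set that does not lie on the graph of a function with convex derivative, although each of its proper subsets does. Nevertheless, they proved the Ramsey-type statement for $k=3$. They left all the cases $k\ge4$ open, and we know of no later solution for any of them.

We prove the statement for every $k$ and every operator. Here $T_h$ denotes a tower of $h$ twos, so $T_0(x)=x$ and $T_{h+1}(x)=2^{T_h(x)}$.

\begin{theorem}\label{thm:main}
For every $k\ge1$ there is a constant $C$ such that every operator $L$ of order $k$ and every $n\ge2$ satisfy
\[
N_L(n)\le T_{2k-1}(n^C).
\]
In particular, $N_k(n)$ is finite for all $k$ and $n$.
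\end{theorem}

No bound on the coefficients of $L$ is assumed, and the solutions of $Lf=0$ may oscillate.

The main idea of the proof, given in Section~\ref{sec:main}, comes from the work of Cibulka, Korbel\'a\v{r}, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr~\cite{CKKMSV} on invisibility graphs. To bound the number of one-point holes of a set in $\R^d$, they assign a hyperplane to every $d$-tuple of holes. An increasing $(2d-1)$-tuple is then represented by the common point of the hyperplanes of its $d$ consecutive windows, and a coloring of the set becomes a coloring of a shift graph. We assign a linear functional to every window, and we represent a longer tuple by the values that its windows take on one test function. Along a monochromatic path of the shift graph, the interpolation conditions form a linear system with nearly constant diagonals. Such a system always has a solution of constant sign.

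In Section~\ref{sec:deriv} we turn to the second part of the question and show that, for the $k$th derivative, exactly two exponentials are needed.

\begin{theorem}\label{thm:deriv}
For every $k\ge3$ there are constants $c,C>0$ such that all sufficiently large $n$ satisfy
\[
2^{2^{cn}}\le N_k(n)\le 2^{2^{n^C}}.
\]
The upper bound holds even if the interpolating function is required to be a polynomial.
\end{theorem}

We take logarithms to base $2$ and write $[N]=\{1,\dots,N\}$. The all-ones vector is denoted by $\one$, and inequalities between vectors are meant coordinatewise. For a vector or a polynomial $u$, the norm $\|u\|$ is the sum of the absolute values of its entries or coefficients.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The vertices of the \emph{shift graph} $S(N,w)$ are the increasing $w$-tuples of elements of $[N]$. Whenever $i_1<\dots<i_{w+1}$, an edge is directed from $(i_1,\dots,i_w)$ to $(i_2,\dots,i_{w+1})$. The following lemma combines the Erd\H{o}s--Hajnal bound on the chromatic number of shift graphs~\cite{EH} with the standard labeling by longest paths. Closely related bounds appear in~\cite{FPSS}.

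\begin{lemma}\label{lem:shift}
Color the vertices of $S(N,w)$ with $p$ colors and its edges with $q$ colors. If $N>T_{w-1}(pn^q)$, then there is a directed path with $n$ edges in which all vertices have the same color and all edges have the same color.
\end{lemma}

\begin{proof}
Suppose that there is no such path. For a vertex $U$ and an edge color $j$, consider the directed paths that end in $U$, whose edges have color $j$ and whose vertices have the color of $U$. Let $\ell_j(U)\in\{0,\dots,n-1\}$ be the largest number of edges of such a path. If an edge of color $j$ goes from $U$ to an equally colored vertex $U'$, then $\ell_j(U')>\ell_j(U)$. Hence the color of $U$ and the numbers $\ell_1(U),\dots,\ell_q(U)$ define a proper coloring with at most $pn^q$ colors.

For $w\ge2$, the vertices of $S(N,w)$ are the edges of $S(N,w-1)$. Given a proper coloring of $S(N,w)$ with $\chi$ colors, label each vertex of $S(N,w-1)$ by the set of colors of its outgoing edges. This is a proper coloring with at most $2^\chi$ colors. Since $S(N,1)$ is complete, we obtain $N\le T_{w-1}(pn^q)$, a contradiction.
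\end{proof}

The next lemma turns local information into a global solution.

\begin{lemma}\label{lem:toeplitz}
Let $n>r\ge1$ and $\varepsilon=(2n)^{1-r}/3$. Let $\mu=(\mu_0,\dots,\mu_{r-1})\in\R^r$ satisfy $\|\mu\|=1$. Let $B$ be the $(n-r)\times(n-1)$ matrix with $B_{t,t+l}=\mu_l$ for $0\le l<r$ and with all other entries zero. If $A$ is a real matrix of the same size and every row of $A-B$ has norm at most $\varepsilon$, then the system $Ac=\one$ has a solution with $c\ge0$ or $c\le0$.
\end{lemma}

\begin{proof}
We first show that every $\gamma\in\R^{n-r}$ satisfies
\begin{equation}\label{eq:lower}
\|\gamma^TA\|\ge2\varepsilon\|\gamma\|.
\end{equation}
The entries of $\gamma^TB$ are the coefficients of the product of the polynomials $\gamma(X)=\sum_t\gamma_tX^{t-1}$ and $\mu(X)=\sum_l\mu_lX^l$. Over the complex numbers, $\mu(X)$ is a constant $a$ times at most $r-1$ factors, each of the form $X-\zeta$ or $1-\zeta X$ with $|\zeta|\le1$. The norm is submultiplicative and each factor has norm at most $2$, so $|a|\ge2^{1-r}$.

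If $u=(X-\zeta)v$, then $v_j=\sum_{i>j}u_i\zeta^{i-j-1}$. If $u=(1-\zeta X)v$, then $v_j=\sum_{i\le j}u_i\zeta^{j-i}$. In both cases $|v_j|\le\|u\|$ for all $j$, and thus $\|v\|\le n\|u\|$ whenever $\deg v<n$. Removing the factors from $\gamma(X)\mu(X)$ one at a time, we get $|a|\,\|\gamma\|\le n^{r-1}\|\gamma^TB\|$. Therefore $\|\gamma^TB\|\ge3\varepsilon\|\gamma\|$. Since $\|\gamma^T(A-B)\|\le\varepsilon\|\gamma\|$, inequality~\eqref{eq:lower} follows.

Now suppose that neither $Ac=\one$ nor $Ac=-\one$ has a nonnegative solution. By Farkas' lemma, there are vectors $\alpha,\beta$ with
\[
\alpha^TA\ge0,\qquad \beta^TA\ge0,\qquad \alpha^T\one=-1,\qquad \beta^T\one=1.
\]
Let $\gamma=\alpha+\beta$. All rows of $B$ have the same sum and $\gamma^T\one=0$, so $\gamma^TB\one=0$. As $\gamma^TA\ge0$, we have
\[
\|\gamma^TA\|=\gamma^TA\one=\gamma^T(A-B)\one\le\varepsilon\|\gamma\|.
\]
By~\eqref{eq:lower}, $\gamma=0$. The nonnegative vectors $\alpha^TA$ and $\beta^TA$ then add up to zero, so $\alpha^TA=0$. Using~\eqref{eq:lower} again we get $\alpha=0$, which contradicts $\alpha^T\one=-1$.
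\end{proof}

For a general operator, the values of the solutions of $Lf=0$ at a few points may be linearly dependent. We deal with this by the usual reduction to general position, whose planar case is also used in~\cite{CKKMSV}.

\begin{lemma}\label{lem:genpos}
Let $G>k\ge1$. Every family of at least $G^{k^2}$ nonzero vectors in a space of dimension $k$ has, for some $r\in[k]$, a subfamily of $G$ vectors in which every $r$ are linearly independent and every $r+1$ are linearly dependent.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=1$ is clear. For $k\ge2$, take a maximal subfamily $F$ in which every $k$ or fewer vectors are independent. If $|F|\ge G$, we are done with $r=k$. Otherwise, every vector of the family lies in one of at most $G^{k-1}$ subspaces, each spanned by at most $k-1$ members of $F$. One of these subspaces contains at least $G^{k^2-k+1}\ge G^{(k-1)^2}$ of the vectors, and the induction hypothesis applies.
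\end{proof}

Fix an operator $L$ of order $k$ and let $V$ be the space of solutions of $Lf=0$. By the existence and uniqueness theorem for linear differential equations, the equation $Lf=u$ with $u$ continuous has exactly one solution on $I$ with prescribed $f,f',\dots,f^{(k-1)}$ at a given point. In particular, $\dim V=k$, and evaluation at a point of $I$ is a nonzero functional on $V$.

\begin{observation}\label{obs:test}
For any $x<x'$ in $I$ there is a function $h\in C^k(I)$ such that $Lh\ge0$, $h$ vanishes on $I\cap(-\infty,x]$, $h$ agrees with an element of $V$ on $I\cap[x',\infty)$, and $h(x')\ne0$.
\end{observation}

\begin{proof}
For a continuous function $u$ vanishing outside $[x,x']$, let $h_u$ be the solution of $Lh=u$ with zero initial values at $x$. It vanishes to the left of $x$ and agrees with an element of $V$ to the right of $x'$.

Take $v\in V$ with $v(x')=1$, and a smooth function $\theta$ equal to $0$ on $(-\infty,x]$ and to $1$ on $[x',\infty)$. For $u=L(\theta v)$ we have $h_u=\theta v$, so $h_u(x')=1$. Let $u^+$ and $u^-$ be the positive and the negative part of $u$. Since $h_u=h_{u^+}-h_{u^-}$, one of the functions $h_{u^+}$ and $h_{u^-}$ has all the required properties.
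\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n>k$. Let
\[
p=2\bigl(6k(2n)^{k-1}\bigr)^k\qquad\text{and}\qquad G=T_{2k-1}(pn)+1.
\]
We show that $G^{k^2}$ points suffice. This number is at most $T_{2k-1}(n^C)$ for a suitable $C=C(k)$.

Apply Lemma~\ref{lem:genpos} to the evaluations at the given $x$-coordinates, regarded as functionals on $V$. We obtain $r\in[k]$ and points $(x_1,y_1),\dots,(x_G,y_G)$ with $x_1<\dots<x_G$, such that every $r$ of their evaluations are independent and every $r+1$ are dependent. We write $y$ for the function $x_i\mapsto y_i$.

A \emph{window} is an increasing $(r+1)$-tuple $W$ of elements of $[G]$. For each window there is a functional
\[
\lambda_W(f)=\sum_{i\in W}\alpha_{W,i}f(x_i)
\]
that vanishes on $V$ and has all coefficients $\alpha_{W,i}$ nonzero. We scale it so that $\lambda_W(y)\in\{0,1\}$. For each pair $i<j$, fix a function $h_{i,j}$ given by Observation~\ref{obs:test} for $x_i$ and $x_j$.

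A vertex $U=(j_1,\dots,j_{2r})$ of $S(G,2r)$ contains $r$ windows of consecutive entries. We evaluate their functionals on the test function of the middle pair:
\[
b_l(U)=\lambda_{(j_{r-l},\dots,j_{2r-l})}(h_{j_r,j_{r+1}}),\qquad l=0,\dots,r-1.
\]
The function $h_{j_r,j_{r+1}}$ vanishes at $x_{j_1},\dots,x_{j_r}$ but not at $x_{j_{r+1}}$. Hence $b_{r-1}(U)\ne0$, and we can define $\mu(U)=b(U)/\|b(U)\|\in[-1,1]^r$.

Let $\varepsilon=(2n)^{1-r}/3$ and partition $[-1,1]^r$ into $(2r/\varepsilon)^r$ cubes of side $\varepsilon/r$. The color of $U$ consists of the cube containing $\mu(U)$ and the number $\lambda_{(j_r,\dots,j_{2r})}(y)\in\{0,1\}$. At most $p$ colors are used. By Lemma~\ref{lem:shift} with $q=1$, there are indices $i_{2-r}<i_{3-r}<\dots<i_{n+r-1}$ such that the vertices
\[
U_s=(i_{s-r+1},\dots,i_{s+r}),\qquad s=1,\dots,n-1,
\]
have the same color. We claim that the points with indices $i_1,\dots,i_n$ form an $L$-interpolable set.

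For $t\in[n-r]$, let $\lambda_t$ be the functional of the window $(i_t,\dots,i_{t+r})$. We first find $f_0\in C^k(I)$ such that $Lf_0$ keeps its sign and
\begin{equation}\label{eq:windows}
\lambda_t(f_0)=\lambda_t(y)\qquad\text{for all }t\in[n-r].
\end{equation}
The number $\lambda_t(y)$ is a part of the color of $U_t$, so it does not depend on $t$. If it is $0$, we take $f_0=0$. Suppose that it is $1$. For $s\in[n-1]$ and $t\in[n-r]$, let
\[
h_s=\frac{h_{i_s,i_{s+1}}}{\|b(U_s)\|}\qquad\text{and}\qquad A_{t,s}=\lambda_t(h_s).
\]
If $s<t$, then $h_s$ agrees with an element of $V$ at all points of the window of $\lambda_t$. If $s\ge t+r$, then $h_s$ vanishes at all these points. In both cases $A_{t,s}=0$. The remaining entries are $A_{t,t+l}=\mu_l(U_{t+l})$ for $0\le l<r$, and each differs from $\mu_l(U_1)$ by at most $\varepsilon/r$. Lemma~\ref{lem:toeplitz}, applied with $\mu=\mu(U_1)$, gives a solution of $Ac=\one$ with $c\ge0$ or $c\le0$. The function $f_0=\sum_sc_sh_s$ satisfies~\eqref{eq:windows}, and $Lf_0$ keeps its sign because $Lh_s\ge0$ for every $s$.

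The evaluations at $x_{i_1},\dots,x_{i_r}$ are independent, so there is $v\in V$ such that $f=f_0+v$ agrees with $y$ at these $r$ points. We have $\lambda_t(f)=\lambda_t(y)$ for all $t$, and the last coefficient of $\lambda_t$ is nonzero. By induction on $t$, we get $f(x_{i_{t+r}})=y_{i_{t+r}}$ for every $t\in[n-r]$. Since $Lf=Lf_0$, the claim follows.
\end{proof}

\section{Bounds for the $k$th derivative}\label{sec:deriv}

This section contains the proof of Theorem~\ref{thm:deriv}. We fix $k\ge3$, and all constants may depend on $k$. We also fix a large power of two, $\Lambda=2^{g-1}\ge2^{k+4}$. One more requirement on its size comes from Observation~\ref{obs:coeff}.

A sequence $(u_i)$ of nonzero real numbers is \emph{growing} if $u_{i+1}/u_i\ge\Lambda$ for all $i$, and \emph{shrinking} if $u_i/u_{i+1}\ge\Lambda$ for all $i$. It is \emph{fast} if it is growing or shrinking. All terms of a fast sequence have the same sign.

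\subsection{Interpolating fast sequences}

\begin{lemma}\label{lem:interp}
Let $x_1,\dots,x_n$ be positive and growing. Suppose that the sequence $(z_i/x_i^a)_{i\in[n]}$ is fast for each $a=0,\dots,k-1$. Then there is a polynomial $f$ such that $f(x_i)=z_i$ for all $i$ and $f^{(k)}$ keeps its sign on $\R$.
\end{lemma}

\begin{proof}
Let $m$ be the least $a$ for which $(z_i/x_i^a)$ is shrinking, or $m=k$ if there is none. Thus $(z_i/x_i^m)$ is shrinking if $m<k$, and $(z_i/x_i^{m-1})$ is growing if $m>0$. For $t>0$, define
\[
\varphi(t)=\begin{cases}
\max(2-t,0)^{k-1}&\text{if }m=0,\\
2t^m/(1+t)&\text{if }0<m<k,\\
\max(2t-1,0)^{k-1}&\text{if }m=k.
\end{cases}
\]
Consider the $n\times n$ matrix with the nonnegative entries $A_{i,j}=z_j\varphi(x_i/x_j)/z_i$. Its diagonal entries equal $1$.

If $j>i$, then $t=x_i/x_j\le1/\Lambda$. Here $\varphi(t)=0$ for $m=k$, and $\varphi(t)\le2^kt^m$ for $m<k$. If $j<i$, then $t\ge\Lambda$. Here $\varphi(t)=0$ for $m=0$, and $\varphi(t)\le2^kt^{m-1}$ for $m>0$. In all cases, the choice of $m$ gives $A_{i,j}\le2^k\Lambda^{-|i-j|}$. Hence the off-diagonal entries of each row add up to at most $2^{k+1}/(\Lambda-1)<1/4$.

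On every compact subinterval of $(0,\infty)$, the function $\varphi$ is a uniform limit of polynomials whose $k$th derivatives keep their sign on $\R$. Indeed, for $0<m<k$, it differs from $2(-1)^m/(1+t)$ by a polynomial of degree less than $k$, so $\varphi^{(k)}$ is continuous and keeps its sign. For $m\in\{0,k\}$, the same is true after convolution with a narrow nonnegative smooth bump of integral $1$. It then suffices to approximate $\sqrt{|\varphi^{(k)}|}$ by a polynomial $q$ and to integrate $\pm q^2$ $k$ times with the appropriate initial values.

Replace $\varphi$ by such a polynomial $\psi$, so close to $\varphi$ on $[x_1/x_n,x_n/x_1]$ that the new matrix $A'$ differs from the identity by at most $1/3$ in the norm of each row. By the Neumann series, the system $A'c=\one$ has a solution with $|c_j-1|\le1/2$ for all $j$. The numbers $c_jz_j$ then have the same sign, and $f(x)=\sum_jc_jz_j\psi(x/x_j)$ is the required polynomial.
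\end{proof}

\subsection{Finding fast sequences}

Fast sequences were used in Ramsey-type problems by Bukh and Matou\v{s}ek~\cite{BM}, who built on work of Rosenthal. The following version for several coordinates is essentially due to Jin and Tomon~\cite{JT}. We include a short proof using the shift graph.

\begin{lemma}\label{lem:fast}
There is a constant $C$ with the following property. Let $d\le k$ and $n\ge2$. Every sequence of at least $2^{n^C}$ vectors in $\R^d$ has a subsequence of $n$ terms such that, after subtracting a suitable fixed vector, each coordinate is either identically zero or fast.
\end{lemma}

\begin{proof}
Let $N$ be the length of the sequence. We color a vertex $(i,j)$ of $S(N,2)$ by the following data for each coordinate $u$. We record the sign of the \emph{gap} $u_j-u_i$. If the gap is nonzero, we set $e=\lfloor\log|u_j-u_i|\rfloor$ and also record $e$ modulo $g$ and $\lfloor u_i/2^e\rfloor$ modulo $3$.

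Suppose that $(i,j)$ and $(j,l)$ have the same color and nonzero gaps in the coordinate $u$. Their exponents $e$ are different, since $\lfloor u_i/2^e\rfloor$ and $\lfloor u_j/2^e\rfloor$ differ by $1$ or $2$ for the exponent $e$ of $(i,j)$. So the exponents differ by at least $g$, and one gap is at least $\Lambda$ times the other.

Color each edge by the set of coordinates in which the absolute value of the gap increases. Lemma~\ref{lem:shift} with $p=(6g+1)^d$ and $q=2^d$ gives indices $i_0<\dots<i_{n+1}$ along which the gaps of each coordinate are all zero, growing, or shrinking. Subtract $u_{i_0}$ in the first two cases and $u_{i_{n+1}}$ in the third. The partial sums of a growing sequence are growing, so the indices $i_1,\dots,i_n$ have the required property.
\end{proof}

\begin{observation}\label{obs:coeff}
The following holds if $\Lambda$ is large enough in terms of $k$. Let $x_0,\dots,x_{k-1}$ be positive and growing, let $Q$ be a polynomial of degree less than $k$, and let $0\le b<k$. If $Q(x_i)/x_i^b\in[1,2]$ for all $i$, then the coefficient of $x^b$ in $Q$ lies in $[1/2,3]$.
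\end{observation}

\begin{proof}
By Lagrange's formula, this coefficient equals $\sum_i\theta_iQ(x_i)/x_i^b$, where $\theta_i$ is the coefficient of $t^b$ in
\[
\prod_{j\ne i}\frac{x_it-x_j}{x_i-x_j}.
\]
As $\Lambda\to\infty$, the factors with $j<i$ tend to $t$ and those with $j>i$ tend to $1$, coefficientwise and uniformly over all growing sequences. Hence $\theta_b\to1$ and $\theta_i\to0$ for $i\ne b$.
\end{proof}

A polynomial \emph{cuts} a point set if some but not all points of the set lie strictly above its graph.

\begin{lemma}\label{lem:clusters}
Let $M$ be sufficiently large, let $R=\lfloor M^{1/(6k)}\rfloor$ and let $\kappa=7k^2$. Every set of $M$ points contains $R$ disjoint subsets of size $R$ such that each polynomial of degree less than $k$ cuts at most $\kappa$ of them.
\end{lemma}

\begin{proof}
By a theorem of Chazelle and Welzl~\cite{CW}, any $M$ points in $\R^k$ can be ordered so that every open half-space separates at most $O(M^{1-1/k}\log M)$ consecutive pairs. Here a half-space separates a pair if it contains exactly one of its points. Apply this to the images of our points under the map $(x,y)\mapsto(x,x^2,\dots,x^{k-1},y)$. In the resulting order, take $\lfloor M/R\rfloor$ disjoint runs of $R$ consecutive points. A polynomial of degree less than $k$ cuts at most $M^{1-1/(2k)}$ runs, which is a fraction of at most $2RM^{-1/(2k)}$ of them.

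Choose $R$ distinct runs at random. A fixed polynomial cuts $\kappa$ or more of them with probability at most
\[
\bigl(2R^2M^{-1/(2k)}\bigr)^\kappa\le2^\kappa M^{-7k/6}.
\]
An arrangement of $M$ hyperplanes in $\R^k$ has $O(M^k)$ faces, so there are $O(M^k)$ possibilities for the set of points strictly above the graph. The union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem:residual}
There is a constant $C$ with the following property. Let $n\ge2$ and $M\ge2^{n^C}$, and let $(x_i,y_i)$, $i\in[M]$, be points whose $x$-coordinates are positive and growing. Then there are a polynomial $Q$ of degree less than $k$ and $n$ indices along which the numbers $z_i=y_i-Q(x_i)$ either all vanish, or make $(z_i/x_i^a)$ fast for each $a=0,\dots,k-1$.
\end{lemma}

\begin{proof}
Let $s=2(gn)^{2^k}$ and $K=k(2\kappa+1)s$. Both numbers are polynomial in $n$. We call the $R$ sets from Lemma~\ref{lem:clusters} \emph{clusters}. For $C$ large, we have $R\ge n+(ks)^2$, and $R$ is large enough for Lemma~\ref{lem:fast} to yield $K$ terms.

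For each cluster $P$, choose $k$ of its points and let $Q_P$ be the polynomial of degree less than $k$ passing through them. Apply Lemma~\ref{lem:fast} to the coefficient vectors of these polynomials. We obtain a polynomial $Q$ and $K$ \emph{selected} clusters along which each coefficient of $Q_P-Q$ is identically zero or fast. Let $z_i=y_i-Q(x_i)$. We may assume that fewer than $n$ of the numbers $z_i$ vanish.

The intervals $(2^e,2^{e+1}]$ and $(-2^{e+1},-2^e]$, for $e\in\mathbb Z$, partition $\R\setminus\{0\}$. For such an interval $D$ and for $0\le a<k$, we call the set of points with $z_i/x_i^a\in D$ a \emph{layer of type $a$}. Layers of different types are regarded as different. Every point with $z_i\ne0$ lies in exactly one layer of each type. Layers have the following two properties.

\begin{enumerate}
\item[(i)] \emph{Two layers of different types share at most one point.} Indeed, if the points $i<j$ lay in common layers of types $a<b$, then $(x_j/x_i)^{b-a}\le4<\Lambda$.
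\item[(ii)] \emph{Every layer meets at most $2\kappa+1$ selected clusters.} Let the layer have type $b$ and interval $(\alpha,\beta]$, where $\{|\alpha|,|\beta|\}=\{2^e,2^{e+1}\}$. At most $2\kappa$ clusters are cut by $Q+\alpha x^b$ or by $Q+\beta x^b$. Every other cluster $P$ that meets the layer is contained in it. At the $k$ chosen points of such a cluster, $Q_P-Q$ takes the values $z_i$. By Observation~\ref{obs:coeff} applied to $\pm2^{-e}(Q_P-Q)$, the coefficient of $x^b$ in $Q_P-Q$ has absolute value in $[2^{e-1},3\cdot2^e]$. Since $\Lambda>6$, this happens for at most one selected cluster.
\end{enumerate}

Call a set of points \emph{scattered} if $z_i\ne0$ for all its points and no two of them share a layer. We claim that there is a scattered set of size $s$.

Suppose that no selected cluster contains one. In each selected cluster take a maximal scattered subset. The fewer than $ks$ layers through its points cover all points of the cluster with $z_i\ne0$. Thus every selected cluster meets a layer with at least $(R-n)/(ks)\ge ks$ points. By~(ii), there are at least $K/(2\kappa+1)=ks$ layers of this size, and $s$ of them have the same type. We choose one point from each of these $s$ disjoint layers in turn. By~(i), each previously chosen point shares a layer with at most $k-1$ points of the current one. So the choice can always be continued, and the claim is proved.

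On at least $(gn)^{2^k}$ points of the scattered set, the numbers $z_i$ have the same sign. Applying the theorem on monotone subsequences~\cite{ES} $k$ times, we find $gn$ of these points along which every sequence $(z_i/x_i^a)$ is monotone. The terms of each of these sequences lie in distinct intervals of our partition. Keeping every $g$th point therefore makes all $k$ sequences fast.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deriv}}

For the upper bound, let $M$ be the least integer allowed by Lemma~\ref{lem:residual}, so that $M=2^{n^{O(1)}}$. By Lemma~\ref{lem:fast} with $d=1$, among any $2^{M^{O(1)}}=2^{2^{n^{O(1)}}}$ points there are $M$ whose $x$-coordinates become fast after a translation. Translations and the reflection $x\mapsto-x$ preserve the class of polynomials whose $k$th derivative keeps its sign. After renumbering, we may thus assume that these $x$-coordinates are positive and growing.

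Take the polynomial $Q$ and the $n$ points from Lemma~\ref{lem:residual}. Either they lie on the graph of $Q$, or they lie on the graph of $Q+f$, where $f$ is given by Lemma~\ref{lem:interp}. Since $Q^{(k)}=0$, the upper bound follows.

For the lower bound we use one more observation.

\begin{observation}\label{obs:pieces}
If $f^{(k)}$ keeps its sign and $0\le j\le k$, then $\R$ can be divided into at most $2^{k-j}$ intervals, on each of which all of $f^{(j)},\dots,f^{(k)}$ keep their signs.
\end{observation}

\begin{proof}
On an interval where $f^{(j+1)}$ keeps its sign, $f^{(j)}$ is monotone. It is enough to split each such interval into at most two parts and use downward induction on $j$.
\end{proof}

For every $m\ge2$, Eli\'a\v{s} and Matou\v{s}ek~\cite{EM} constructed a set of $2^{2^{m-1}}$ points with no third-order monotone subset of size $2m+1$. Suppose that it has a $k$-interpolable subset of size $2^{k-3}(2m+1)$, with interpolating function $f$. By Observation~\ref{obs:pieces}, some $2m+1$ of these points lie over an interval where $f'''$ keeps its sign. Each of their third divided differences equals $f'''(\xi)/6$ for some $\xi$ in this interval, a contradiction. Hence
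\[
N_k\bigl(2^{k-3}(2m+1)\bigr)>2^{2^{m-1}}.
\]
As $N_k$ is nondecreasing, this completes the proof. \qed

\section{Concluding remarks}

Observation~\ref{obs:pieces} shows that all orders up to $k$ can be handled by one function. Among any $2^{2^{n^{O(1)}}}$ points there are $n$ on the graph of a polynomial $f$ such that each of $f,f',\dots,f^{(k)}$ keeps its sign between the first and the last of these points.

Theorem~\ref{thm:main} has the following geometric consequence. Let $k\ge2$ and let $\gamma\colon I\to\R^{k-1}$ be a $C^k$ curve such that $\gamma',\dots,\gamma^{(k-1)}$ are everywhere linearly independent. For a lifted curve $\Gamma=(\gamma,f)$, the formula
\[
Lf=\frac{\det(\Gamma',\dots,\Gamma^{(k)})}{\det(\gamma',\dots,\gamma^{(k-1)})}
\]
defines an operator of order $k$. So among sufficiently many points $(\gamma(x_i),y_i)$ with distinct $x_i$, some $n$ lie on a lift of $\gamma$ along which $\det(\Gamma',\dots,\Gamma^{(k)})$ keeps its sign. For $k=3$, this is a lift whose torsion keeps its sign. The number of points needed does not depend on $\gamma$.

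We have no example showing that the height of the tower in Theorem~\ref{thm:main} has to grow with $k$.

\begin{problem}
Is there an absolute constant $h$ such that every operator $L$ of order $k$ satisfies $N_L(n)\le T_h(n^{C})$, with $C$ depending only on $k$? Can one take $h=2$?
\end{problem}

Theorem~\ref{thm:deriv} determines the number of exponentials in $N_k(n)$, but leaves a polynomial gap at the top.

\begin{problem}
For fixed $k\ge3$, what is the order of growth of $\log\log N_k(n)$?
\end{problem}

\end{document}
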